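# Pure spin superflow at arbitrary spin-orbit coupling in trapped spin-1 Bose gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when the ground state of a trapped antiferromagnetic spin-1 condensate with Rashba coupling $\gamma$ is a circular flow of spin without mass. Such a ground state was previously found numerically at weak coupling. We prove, in Gross-Pitaevskii theory, that it is the unique ground state at every coupling and every interaction strength when the quadratic Zeeman shift satisfies $\lambda\ge 9M\gamma^2$. The constant 9 cannot be lowered below 2. In a harmonic trap with $\lambda\gg\hbar\omega$, the spin current approaches the largest value allowed in any ground state. Without the Zeeman shift we prove uniqueness in an explicit range, which is optimal up to a constant, and show that the current is only of third order in $\gamma$.

## I. Introduction

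A spinor Bose-Einstein condensate (BEC) can move spin without moving mass. Planar flows of this kind are metastable and decay above a critical velocity [1–3]. Zhu, Sun and Wu [1] proposed to make the pure spin current a ground state instead. They considered an antiferromagnetic spin-1 BEC with Rashba coupling in a two-dimensional harmonic trap. At weak coupling they found numerically a ground state with opposite vortices in the $m=\pm1$ components and no mass current. At stronger coupling, stripes and other patterns appear [4,5].

In this work we remove the restriction to weak coupling. A positive quadratic Zeeman shift of order $M\gamma^2$ makes the circular flow the unique ground state, with a threshold independent of the atom number, the interactions and the trap frequency. We also prove the numerical finding of Ref. [1] in an explicit range of parameters. Both conditions are optimal up to constant factors. The Zeeman shift matters for the size of the current too: it raises the current from third to first order in the coupling.

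The closest earlier work with a Zeeman field is by Wen *et al.* [6]. Using a plane-wave ansatz and simulations in a very weak trap, they found a zero-momentum polar state above $\lambda=2M\gamma^2$ (in our notation). In a finite cloud the density gradient populates the $m=\pm1$ components, and the symmetry of the ground state no longer follows from the free dispersion. For the trapped problem without a Zeeman term, existence, a virial identity and the sign of the spin-orbit energy are proved in Ref. [7]. We know of no earlier proof of symmetry or uniqueness for this model.

Our proof borrows a mixed-state relaxation [8], a rank-deficiency argument from semidefinite programming [9], and a convexity identity used in Ginzburg-Landau theory [10]. The new part is the control of the resulting linear operator uniformly in the interaction.

Section II states the main result and Sec. III proves it. Section IV shows where the circular flow breaks down, and Sec. V evaluates its spin current. Experimental parameters are given in Sec. VI, and Sec. VII concludes.

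## II. Circular flow

The energy per atom of $\psi=(\psi_1,\psi_0,\psi_{-1})^T$ is

$$
\mathcal E[\psi]=\int d^2r\Big\{\frac{\hbar^2|\nabla\psi|^2}{2M}+V\rho+\lambda\,\psi^\dagger S_z^2\psi+\gamma\,\psi^\dagger(S_xp_y-S_yp_x)\psi+\frac{\hbar^2}{2M}\big(c_0\rho^2+c_2\mathbf s^2\big)\Big\}.\tag{1}
$$

Here $\rho=\psi^\dagger\psi$ has unit integral, $\mathbf s=\psi^\dagger\mathbf S\psi$, and $\gamma>0$. The dimensionless couplings $c_0,c_2\ge0$ include the atom number. The trap $V$ is radial, twice continuously differentiable, and tends to infinity. A ground state minimizes $\mathcal E$ over all normalized $\psi$, with no constraint on symmetry or magnetization.

We call a state *circular* if it has the form found in Ref. [1],

$$
\psi=\Big(-\tfrac{1}{\sqrt2}\chi(r)e^{-i\phi},\ f(r),\ \tfrac{1}{\sqrt2}\chi(r)e^{i\phi}\Big)^T,\qquad f,\chi\ \text{real}.\tag{2}
$$

For the harmonic trap $V=M\omega^2r^2/2$, put $a_{\rm h}=\sqrt{\hbar/M\omega}$, $a_{\rm soc}=\hbar/M\gamma$, and

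$$
\kappa=a_{\rm h}/a_{\rm soc},\qquad \Lambda=\kappa^2\big(1+\sqrt{c_0/\pi}\big).\tag{3}
$$

**Theorem 1.** *Suppose that either*

*(a) $\lambda\ge9M\gamma^2$ and $\nabla^2V\ge0$, or*

*(b) $\lambda=0$, the trap is harmonic, and $\Lambda\le1/6$.*

*Then the ground state is unique up to a constant phase. It is a circular state $u$, independent of $c_2$. There is a $\Delta>0$, depending on the parameters, such that every normalized $\psi$ satisfies*

$$
\mathcal E[\psi]-\mathcal E[u]\ge\Delta\big(1-|\langle u|\psi\rangle|^2\big).\tag{4}
$$

Case (a) places no upper bound on $\gamma$, $c_0$ or $c_2$, and covers all traps $V\propto r^k$ with $k\ge2$. Case (b) is the model of Ref. [1]. Since the dynamics conserves norm and energy, Eq. (4) gives nonlinear stability for all times.

In all derivations we set $\hbar=M=\gamma=1$, so that $\omega=\kappa^{-2}$. An integral without a measure runs over the plane. We use Cartesian spin components, $\psi=\mathbf w+f\hat z$, with $\psi_0=f$ and $\psi_{\pm1}=\mp(w_x\mp iw_y)/\sqrt2$.

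The Rashba term then maps $(\mathbf w,f)$ to $(-\nabla f,\nabla\cdot\mathbf w)$. The velocity is $\mathbf v=\mathbf p+\hat z\times\mathbf S=-i\mathbf D$, where

$$
D_i\mathbf w=\partial_i\mathbf w+f\hat e_i,\qquad D_if=\partial_if-w_i .
$$

The kinetic, Rashba and Zeeman energies add up to

$$
\int\Big[\tfrac12|\mathbf D\psi|^2-|\psi|^2+\big(\lambda+\tfrac12\big)|\mathbf w|^2\Big].\tag{5}
$$

A circular state is the real vector field $\chi\hat r+f\hat z$. Its mass current $\mathrm{Im}\,\psi^*\!\cdot D_i\psi$ and its spin density $-i\psi^*\times\psi$ therefore vanish at every point.

## III. Stability of the circular flow

### A. Reduction to a linear problem

Let $H$ be the single-particle Hamiltonian in Eq. (1). Over triples $(u_1,u_2,u_3)$ of unnormalized circular states, minimize

$$
\sum_a\langle u_a|H|u_a\rangle+\frac{c_0}{2}\int\rho^2,\qquad \rho=\sum_a|u_a|^2,\qquad\int\rho=1 .
$$

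A minimizer exists because the form domain of $H$ embeds compactly in $L^2\cap L^4$. Since $H$ preserves the circular form, each $u_a$ solves

$$
Ku_a=0,\qquad K=H+c_0\rho-\mu,
$$

where $\mu$ is the Lagrange multiplier. Each $u_a$ is $C^2$ by elliptic regularity.

Put $Y=V+c_0\rho-\mu$. The equation for a circular zero mode of $K$ reads

$$
(r\chi)'=r\zeta,\qquad (rf')'=2r(Yf+\zeta),\qquad \zeta'=2(Y+\lambda)\chi-2f'.\tag{6}
$$

Integrating from the origin and applying Gronwall's inequality shows that a zero mode is determined by $f(0)$ and $\chi'(0)$. It also gives $f'=O(r)$ and $\chi'=\chi'(0)+O(r^2)$.

There are thus at most two independent circular zero modes, and an orthogonal mixing of the triple makes $u_3=0$. Now replace $u_3$ by $\epsilon v$, with $v$ any normalized circular state, and multiply $u_1,u_2$ by $\sqrt{1-\epsilon^2}$. The functional changes by $\epsilon^2\langle v|K|v\rangle+O(\epsilon^4)$. Hence $K\ge0$ on circular states.

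We shall show that **$K\ge0$ on all states and that its kernel is one-dimensional.** This proves Theorem 1. Indeed, $\rho=|u|^2$ then holds for a normalized circular zero mode $u$, and every normalized $\psi$ satisfies

$$
\mathcal E[\psi]-\mathcal E[u]=\langle\psi|K|\psi\rangle+\frac{c_0}{2}\int\big(|\psi|^2-\rho\big)^2+\frac{c_2}{2}\int\mathbf s^2 .\tag{7}
$$

The spectrum of $K$ is discrete, so Eq. (4) holds with $\Delta$ equal to its gap.

For $z=(f,\chi)^T$ define $Dz=z'-Gz$ and

$$
G=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad B=\begin{pmatrix}0&r^{-1}\\ r^{-1}&2\lambda+r^{-2}\end{pmatrix},\qquad P(z)=\tfrac12z^T(B-1)z .
$$

By Eq. (5), positivity on circular states reads

$$
K_0[z]=T[z]+\int P(z)\ge0,\qquad T[z]=\int\Big(\tfrac12|Dz|^2+Y|z|^2\Big).\tag{8}
$$

Let $h[f]$ denote the quadratic form of the scalar operator $h=-\frac12\nabla^2+Y$. Let $\delta$ be its lowest eigenvalue and $\Omega>0$ its normalized radial ground state. Taking $\chi=0$ in Eq. (8) gives $\delta\ge0$. Since $G$ is antisymmetric, $|Dz|\ge\big||z|'\big|$, and so

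$$
T[z]\ge h[|z|]\ge\delta\int|z|^2\ge0.\tag{9}
$$

In case (b) we need a better bound on $\delta$. For $z=|z|(\cos\theta,-\sin\theta)^T$ one has $K_0[z]=h[|z|]+\int|z|^2e$, where

$$
e=\tfrac12\theta'^2-\theta'+\lambda\sin^2\theta+\frac{\sin^2\theta}{2r^2}-\frac{\sin2\theta}{2r}\ \ge-1.\tag{10}
$$

Take $\lambda=0$, $|z|=\Omega$ and $\theta=\alpha r$. Using $\sin2\theta\ge2\theta-\frac43\theta^3$ for $\theta\ge0$, Eq. (8) gives

$$
1-\delta\le(1-\alpha)^2+\tfrac23\alpha^3\int r^2\Omega^2 .
$$

To bound the integral, let $\varrho_0$ be a probability density and $\varrho$ its convolution with the density of the oscillator ground state. Convexity of $\int|\nabla\sqrt\varrho|^2$ and Young's inequality give

$$
\int\Big(\tfrac12|\nabla\sqrt\varrho|^2+V\varrho\Big)\le\omega+\int V\varrho_0,\qquad \|\varrho\|_2\le\|\varrho_0\|_2,\qquad\|\varrho\|_\infty\le\|\varrho_0\|_\infty.\tag{11}
$$

Choose $\varrho_0$ uniform on a disk of radius $L$ and use $\sqrt\varrho$ as a trial state for $h$. This yields

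$$
\int V\Omega^2\le\mu+\delta\le\omega+\frac{\omega^2L^2}{4}+\frac{c_0}{\pi L^2}.
$$

Optimizing over $L$ gives $\int r^2\Omega^2\le2\Lambda$. The choices $\alpha=3/4$ and $\alpha=1$ now give, in case (b),

$$
\delta>\tfrac56,\qquad 1-\delta\le\tfrac43\Lambda.\tag{12}
$$

### B. Angular modes

The operator $K$ is diagonal in the total angular momentum $j$. In sector $j$, write the components of $\psi$ along $(\hat z,\hat r,\hat\phi)$ as $(f,\chi,it)e^{ij\phi}$. Real and imaginary parts of $(f,\chi,t)$ decouple, and $j\to-j$ is equivalent to $t\to-t$. We may therefore take $j\ge0$ and real amplitudes.

Equation (5) gives the form $K_j=T[z]+h[t]+\int P_j$, with

$$
P_j=\frac{(jf-rt)^2+(j\chi-t)^2+(jt-\chi-rf)^2}{2r^2}+\big(\lambda+\tfrac12\big)(\chi^2+t^2)-(f^2+\chi^2+t^2).
$$

Completing squares,

$$
P_j-P(z)=\frac12\Big(\frac{jf}{r}-2t\Big)^2+(\lambda-2)t^2+\frac{(j\chi-2t)^2+(j^2-3)t^2}{2r^2}.\tag{13}
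$$

For $j=0$ the right side is $(\lambda+1/2r^2)t^2$. This sector is therefore nonnegative, and its zero modes have $t=0$. We show next that all other sectors are strictly positive.

*Case (a).* For $j\ge2$, Eq. (13) is positive definite, and $K_j>0$ follows from Eqs. (8) and (9).

For $j=1$, introduce

$$
\sigma_1=\frac{2r}{\sqrt{1+4r^2}},\qquad\sigma_2=\frac1{\sqrt{1+4r^2}},\qquad q=\sigma_1^2 .
$$

Because $\sigma_1^2+\sigma_2^2=1$,

$$
T[z]=T[\sigma_1z]+T[\sigma_2z]-\tfrac12\int(\sigma_1'^2+\sigma_2'^2)|z|^2 .
$$

Apply Eq. (8) to $\sigma_1z$, which vanishes at the origin and is admissible, and apply Eq. (9) to $\sigma_2z$. We have $r^2\sigma_2^2=q/4$ and $r^2(\sigma_1'^2+\sigma_2'^2)=q(1-q)$. It follows that $K_1\ge\int Q/2r^2$, where

$$
Q=\big(1-\tfrac54q+q^2\big)f^2+\big(\tfrac\lambda2-\tfrac94+q\big)q\chi^2+2\lambda r^2t^2+2(\chi-t)^2+\sigma_1\sigma_2f\chi-4rft .
$$

The coefficient of $f^2$ is at least $39/64$. The last two terms obey

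$$
|\sigma_1\sigma_2f\chi|\le\tfrac14f^2+q\chi^2,\qquad 4r|ft|\le\tfrac14f^2+16r^2t^2 .
$$

For $\lambda\ge9$ we obtain $Q\ge\frac7{64}f^2+\frac54q\chi^2+2r^2t^2$. Hence $K_1>0$.

*Case (b).* By Eqs. (9) and (12), it suffices to show that $P_j+\frac56(f^2+\chi^2+t^2)\ge0$ for $j\ge1$. Put $X=r^2$ and $a=j^2+\frac23X$. Multiplied by $2r^2$, this form has the matrix

$$
\begin{pmatrix}a&r&-2jr\\ r&a+1&-2j\\-2jr&-2j&a+1+X\end{pmatrix}.
$$

The leading minors $a$ and $a(a+1)-X$ are positive. The determinant is

$$
\Big[j^2(j^2-1)^2-j^2(j^2-3)X+\tfrac23X^3\Big]+X\Big[j^2-\tfrac13-\tfrac19X+\tfrac2{27}X^2\Big].
$$

The second bracket is positive. With $\ell=j^2-1$, the first is at least $\ell^3-\ell^2X+\frac23X^3$, which is nonnegative by the arithmetic-geometric mean inequality. The matrix is thus positive definite.

In both cases $K\ge0$, and its kernel is spanned by circular states.

### C. Radial modes

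It remains to exclude two independent circular zero modes. Suppose that they exist, and let them be the columns of a $2\times2$ matrix $Z(r)$. They solve

$$
(D+r^{-1})Dz=(2Y-1+B)z.\tag{14}
$$

A nonzero zero mode cannot vanish at any $r_*>0$. If it did, its restriction to $r<r_*$ would have $K_0=0$ and would itself be a zero mode, contradicting uniqueness for Eq. (14). Hence $Z(r)$ is invertible for $r>0$.

Choose the columns with $(f(0),\chi'(0))=(1,0)$ and $(0,1)$. Then $d=r\det Z$ is positive. Define

$$
A=(DZ)Z^{-1}+\frac1{2r}=\begin{pmatrix}\tau-\nu&\xi\\ \xi&\tau+\nu\end{pmatrix},\qquad n=\nu+i\xi .
$$

This matrix is symmetric because the Wronskian $r[Z^TDZ-(DZ)^TZ]$ is constant and vanishes at the origin. Its eigenvalues are $\tau\pm|n|$.

Equation (14) becomes the Riccati equation

$$
A'+A^2-[G,A]=2Y-1-\frac1{4r^2}+B .
$$

In components,

$$
\tau'=2Y-1+\lambda+\frac1{4r^2}-\tau^2-|n|^2,\qquad d'=2\tau d,\tag{15}
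$$

$$
n'=b-2\tau n+2in,\qquad b=\lambda+\frac1{2r^2}+\frac ir .\tag{16}
$$

Near the origin, $d\sim r^2$, $\tau=1/r+O(1)$, $\nu=1/2r+O(1)$ and $\xi=O(1)$.

We need two facts about large $r$. First, $dn$ is $r$ times an expression bilinear in $Z$ and $DZ$, so

$$
\int_0^\infty d\,|n|\,dr<\infty.\tag{17}
$$

Second, integrating Eq. (14) by parts gives, for every zero mode,

$$
-r\,z^T\Big(A-\frac1{2r}\Big)z=\int_r^\infty\Big[|Dz|^2+z^T(2Y-1+B)z\Big]s\,ds.\tag{18}
$$

Here $z(r)$ can be any vector, since $Z(r)$ is invertible.

*Case (a).* The argument has four steps.

**1. The effective potential has no interior barrier.** Since $B\ge-1$, Eq. (14) gives

$$
\tfrac12\nabla^2\rho=\sum_a\Big[|Dz_a|^2+z_a^T(2Y-1+B)z_a\Big]\ge2(Y-1)\rho .
$$

Thus $Y=V+c_0\rho-\mu$ is subharmonic wherever $Y>1$. By the maximum principle, the set $\{Y>1\}$ has no bounded component. Since $Y\to\infty$, there is an $r_1\ge0$ with $Y\le1$ for $0<r\le r_1$ and $Y\ge1$ for $r\ge r_1$. This is all that we use about the interaction. Equation (18) now gives

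$$
\tau+|n|\le\frac1{2r}\qquad(r\ge r_1).\tag{19}
$$

**2. An upper bound on $\Sigma=\tau+\xi$.** We claim that, for all $r>0$,

$$
\Sigma<\bar\Sigma,\qquad\bar\Sigma(r)=\Big(\lambda+2+\frac1r+\frac3{2r^2}\Big)^{1/2}.\tag{20}
$$

This holds near the origin, and it holds for $r\ge r_1$ by Eq. (19). For $r\le r_1$, Eqs. (15) and (16) give

$$
\Sigma'=2Y+\lambda+\frac1r+\frac1{4r^2}-\Sigma^2-(\nu-1)^2\le\bar\Sigma^2-\Sigma^2-\frac5{4r^2}.
$$

On the other hand, squaring both sides shows that $\frac52\bar\Sigma>1+3/r$. Therefore

$$
\bar\Sigma'=-\frac{1+3/r}{2r^2\bar\Sigma}>-\frac5{4r^2}.
$$

So $\Sigma$ cannot reach $\bar\Sigma$ from below, which proves Eq. (20).

**3. The first zero of $\nu$.** Near the origin $\nu>0$ and $d\xi\to0$, while $(d\xi)'=d\,(2\nu+1/r)$. If $\nu$ stayed positive, $d\xi$ would be positive and increasing, contradicting Eq. (17). So $\nu$ has a first zero $r_0$. There $\nu'\le0$, and the real part of Eq. (16) gives

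$$
|n(r_0)|=\xi(r_0)\ge n_0,\qquad n_0=\frac\lambda2+\frac{k^2}4,\qquad k=\frac1{r_0}.
$$

With $\tau_0=21/20$ we have

$$
n_0-\bar\Sigma(r_0)>\tau_0,\qquad 2\tau_0n_0>|b(r_0)|.\tag{21}
$$

For the first inequality, note that $(n_0-\tau_0)^2-\bar\Sigma(r_0)^2$ increases with $\lambda\ge9$. At $\lambda=9$ it equals

$$
0.9025-k+0.225k^2+\tfrac1{16}k^4\ \ge\ 0.84-k+0.35k^2\ >\ 0 .
$$

For the second, $(2n_0)^2\ge2\lambda k^2\ge18k^2$, so $|b(r_0)|^2=(2n_0)^2+k^2\le\frac{19}{18}(2n_0)^2$.

Equations (20) and (21) imply $\tau(r_0)<-\tau_0$.

**4. The zero modes cannot both decay.** Equation (16) gives $|n|'\ge-2\tau|n|-|b|$, and $|b|$ decreases with $r$. By Eq. (21), $|n|$ increases beyond $r_0$ for as long as $\tau\le-\tau_0$.

Suppose that $\tau$ first returns to $-\tau_0$ at $r_*>r_0$. Then $|n(r_*)|\ge n_0$, and there are two possibilities.

- If $r_*\le r_1$, Eq. (15) gives $\tau'(r_*)<\bar\Sigma(r_0)^2-n_0^2<0$.
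- If $r_*\ge r_1$, Eq. (19) gives $\tau(r_*)<\bar\Sigma(r_0)-n_0<-\tau_0$.

Both are impossible. Hence $\tau<-\tau_0$ and $d(r)\le d(r_0)e^{-2\tau_0(r-r_0)}$ for all $r\ge r_0$. Integrating $(d|n|)'\ge-|b|d$ yields

$$
d(r)|n(r)|\ge d(r_0)\Big(n_0-\frac{|b(r_0)|}{2\tau_0}\Big)>0\qquad(r\ge r_0).
$$

This contradicts Eq. (17).

*Case (b).* Now $\arg b=\arctan2r$, and Eq. (16) integrates to

$$
d(r)\,n(r)\,\frac{b^*(r)}{|b(r)|}=\int_0^rd(s)\,|b(s)|\,e^{i[\Theta(r)-\Theta(s)]}\,ds,\qquad\Theta(r)=2r-\arctan2r .
$$

The function $\Theta$ increases from 0, and $\Theta(1)<\pi/2$. Thus $\mathrm{Re}(nb^*)>0$ on $(0,1]$. On this interval the larger eigenvalue $A_+=\tau+|n|$ satisfies

$$
A_+'>2Y-1+\frac1{4r^2}-A_+^2 .
$$

Compare it with $A_\Omega=1/2r+\Omega'/\Omega$, which satisfies

$$
A_\Omega'=2(Y-\delta)-\frac1{4r^2}-A_\Omega^2 .
$$

Near the origin $A_+\sim3/2r$ exceeds $A_\Omega\sim1/2r$. Since $2\delta>1$, the two cannot meet, and $A_+(1)>A_\Omega(1)$.

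For $r\ge1$, however, $B\ge-2/3$. By Eq. (12), $2Y-1+B\ge2(Y-\delta)$ there. With $a=|z|$, the right side of Eq. (18) at $r=1$ is therefore at least

$$
\int_1^\infty\big[a'^2+2(Y-\delta)a^2\big]s\,ds\ \ge\ -a(1)^2\,\frac{\Omega'(1)}{\Omega(1)} .
$$

The last inequality follows for compactly supported $a$ by substituting $a=\Omega\tilde a$ and dropping $\int s\,\Omega^2\tilde a'^2ds$. It extends to finite-energy $a$ by density. It gives $A_+(1)\le A_\Omega(1)$, a contradiction.

The kernel of $K$ is thus one-dimensional in both cases, and Theorem 1 is proved. ∎

## IV. Breakdown of the circular flow

Neither hypothesis of Theorem 1 can be weakened by more than a constant factor. For the harmonic trap, let $R=a_{\rm h}(4c_0/\pi)^{1/4}$ be the Thomas-Fermi radius.

**Theorem 2.** *Let the trap be harmonic and fix $\lambda/M\gamma^2\in[0,2)$. Take $c_2=0$ if $\lambda>0$, and any $c_2\ge0$ if $\lambda=0$. If $R/a_{\rm soc}$ is fixed at a sufficiently large value, then for all sufficiently small $\kappa$ no circular state is a ground state.*

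In this limit $\Lambda\to R^2/2a_{\rm soc}^2$. Weak coupling, $\kappa\ll1$, is therefore not sufficient by itself in the model of Ref. [1]. The controlling parameter is $\Lambda$.

*Proof.* Let $E_s$ be the minimum of the scalar Gross-Pitaevskii functional $\mathcal E_s$ with the same $V$ and $c_0$, attained at $\Omega_s$. Put $\varepsilon=-\frac12(1-\lambda/2)^2$. The following trial states have energy exactly $E_s+\varepsilon$.

- For $\lambda>0$: $\Omega_se^{ikx}$ times the lowest eigenvector of $\lambda S_z^2-kS_y$, with $k^2=1-\lambda^2/4$.
- For $\lambda=0$: the real helix $\Omega_s(\hat z\cos x-\hat x\sin x)$.

Suppose that a circular state of density $\rho$ has energy at most $E_s+\varepsilon$. Its energy is $\mathcal E_s[\sqrt\rho]+\int\rho e$, with $e\ge-1$ given by Eq. (10). Hence

$$
\int\rho e\le\varepsilon,\qquad\mathcal E_s[\sqrt\rho]\le E_s+1.\tag{22}
$$

At fixed $R$, the limit $\kappa\to0$ means $\omega\to\infty$ with $c_0=\pi\omega^2R^4/4$. Let $\rho_{\rm TF}=2(R^2-r^2)_+/\pi R^4$. It attains the minimum $E_{\rm TF}$ of $\int(V\rho+c_0\rho^2/2)$, and

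$$
\mathcal E_s[\sqrt\rho]\ge E_{\rm TF}+\tfrac12\|\nabla\sqrt\rho\|_2^2+\tfrac{c_0}2\|\rho-\rho_{\rm TF}\|_2^2,
$$

with equality for densities supported in $r\le R$.

A trial function proportional to $\sqrt{\rho_{\rm TF}}\min\{1,\omega(R-r)\}$ gives $E_s\le E_{\rm TF}+O(\ln\omega)$. By Eq. (22),

$$
\|\nabla\sqrt\rho\|_2^2=O(\ln\omega),\qquad\|\rho-\rho_{\rm TF}\|_2^2=O(\omega^{-2}\ln\omega).
$$

Apply the one-dimensional inequality $\|a\|_\infty^2\le C\|a\|_2\|a\|_{H^1}$ to $a=\sqrt\rho-\sqrt{\rho_{\rm TF}}$. It shows that $\rho\to\rho_{\rm TF}$ uniformly on compact subintervals of $(0,R)$. For large $\omega$, therefore,

$$
\rho\ge\rho_1:=(\rho_{\rm TF}-R^{-4})_+\min\{1,(r-1)_+\}.
$$

The quantities $\max\rho_1$, $\int_0^\infty|\rho_1'|\,dr$ and $1-\int\rho_1$ are all $O(R^{-2})$. Since $e+1\ge0$, Eq. (22) implies

$$
\int\rho_1(e-\varepsilon)\le O(R^{-2}),\tag{23}
$$

with a constant independent of $\omega$. We now contradict this bound for large $R$.

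For $0<\lambda<2$ we use a completion of squares familiar from chiral helimagnets [11]. Put $a=1-\lambda/2\in(0,1)$ and

$$
W(\theta)=\sqrt{2\lambda\sin^2\theta-2\varepsilon}=\sqrt{a^2\cos^2\theta+(2-a)^2\sin^2\theta}.
$$

By Jensen's inequality, $W\ge a\cos^2\theta+(2-a)\sin^2\theta$, strictly almost everywhere. Its average $\bar W$ therefore exceeds 1. Let $F$ be a periodic primitive of $W/\bar W-1$. From $\frac12(\theta'-W/\bar W)^2\ge0$ we get

$$
e-\varepsilon\ge\frac{a^2}2\big(1-\bar W^{-2}\big)+\frac{d}{dr}F(\theta)-\frac1{2r}.
$$

Integrated against $\rho_1$, the last two terms give $O(1/R)$, while the first gives a positive constant. This contradicts Eq. (23).

For $\lambda=0$, put $U=\theta'-1+\sin2\theta/2r$. Then

$$
e-\varepsilon=\frac{U^2}2+\frac{\sin^4\theta}{2r^2}-\frac{(\sin^2\theta)'}{2r}.
$$

Now let $F$ be a periodic primitive of $F_\theta=\frac12\sin^4\theta-\frac3{16}$. Write $F_\theta=F_\theta\,(\theta'-U+\sin2\theta/2r)$ and absorb the term linear in $U$ into $U^2/2$. For $r\ge1$ this gives

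$$
e-\varepsilon\ge\frac3{16r^2}+\frac1r\frac d{dr}\Big[\frac{F(\theta)}r-\frac{\sin^2\theta}2\Big]-\frac C{r^3},
$$

with $C$ an absolute constant. Hence $\int\rho_1(e-\varepsilon)\ge\frac34R^{-2}\ln R-O(R^{-2})$, which again contradicts Eq. (23). ∎

The minimum over circular states is attained, does not depend on $c_2$, and lies strictly above the trial energy. The conclusion for $\lambda>0$ thus persists for small $c_2>0$.

## V. Spin current

We use the definition of Ref. [1], $J_a^i=\mathrm{Re}\,\psi^\dagger S_av_i\psi$, and measure the current by

$$
\mathcal J=\frac12\int\big(J_x^y-J_y^x\big),\qquad\mathcal L=\int r\,\hat\phi\cdot\mathbf J_z .
$$

These are the in-plane spin current and the circulating $S_z$ current per atom. Let $N_\perp=\int|\mathbf w|^2$ be the fraction of atoms with $m=\pm1$, and let $E_{\rm soc}$ be the Rashba energy. Since $S_x^2+S_y^2=2-S_z^2$,

$$
\mathcal J=\gamma\big(1-\tfrac12N_\perp\big)+\frac{E_{\rm soc}}{2\gamma}.\tag{24}
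$$

The map $\mathbf w\to-\mathbf w$ reverses $E_{\rm soc}$ and preserves the other energies. Every ground state therefore has $E_{\rm soc}\le0$ (compare Ref. [7]), and so $\mathcal J\le\gamma$.

**Theorem 3.** *In Theorem 1, the circulating current $\mathbf J_z$ is not identically zero. In a harmonic trap, case (a) gives*

$$
1-\frac{3\hbar\omega}\lambda\le\frac{\mathcal J}\gamma\le1,\qquad1-\frac{6\hbar\omega}\lambda\le\frac{\lambda\mathcal L}{\hbar\gamma^2}\le1,\tag{25}
$$

*while case (b) gives*

$$
\mathcal J=\tfrac12\gamma N_\perp,\qquad0<N_\perp\le\tfrac83\Lambda.\tag{26}
$$

*Proof.* For a real state, $J_a^i=-(\psi\times D_i\psi)_a$. Put $\beta=f+\chi/r$ and $I=f\chi'-\chi f'+\rho$. Then

$$
\mathbf J_z=-\chi\beta\,\hat\phi,\qquad J_x^y-J_y^x=I+f\beta,
$$

and Eq. (14) gives

$$
(rI)'=f\beta+2\lambda rf\chi-\chi^2.\tag{27}
$$

By Eq. (6), $\chi\equiv0$ would make $f$ constant, so $\chi\not\equiv0$. Suppose that $\chi\beta\equiv0$, and take a maximal interval on which $\chi\ne0$. On it $\chi=-rf$ and $I=\chi^2$, so Eq. (27) makes $r\chi^2$ strictly decreasing. This is impossible, because $r\chi^2$ vanishes at the left endpoint. Hence $\mathbf J_z\not\equiv0$.

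In the harmonic trap, multiply Eq. (27) by $r$ and integrate over $r$. This gives the exact sum rules

$$
\mathcal J=\tfrac12N_\perp-\lambda\int rf\chi,\qquad\lambda\mathcal L=\mathcal J-\big(\lambda+\tfrac12\big)N_\perp.\tag{28}
$$

In case (b), $P(z)\ge\frac12\chi^2-|z|^2$, so $0=K_0[z]\ge\delta-1+\frac12N_\perp$. Together with Eqs. (12) and (28), this proves Eq. (26).

In case (a), Eq. (11) gives $\mathcal E[u]\le E_s\le E_{\rm TF}+\omega$. On the other hand, $\lambda\chi^2-2\chi f'\ge-f'^2/\lambda$ gives

$$
\mathcal E[u]\ge E_{\rm TF}+\Big(\frac12-\frac1\lambda\Big)\|\nabla f\|_2^2 .
$$

Thus $\|\nabla f\|_2^2\le\frac{18}7\omega$. The equation $(h+\lambda)\mathbf w=\nabla f$, with $h\ge0$, and the Cauchy-Schwarz inequality imply

$$
0\le\lambda N_\perp\le\int\chi f'\le\frac{\|\nabla f\|_2^2}\lambda\le\frac{18\omega}{7\lambda}.
$$

Insert this into Eq. (24), where $E_{\rm soc}=-2\int\chi f'$, and into Eq. (28). Since $1+1/2\lambda\le19/18$ and $19/7<3$, Eq. (25) follows. ∎

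Equation (26) shows that without the Zeeman shift $\mathcal J$ is of third order in $\gamma$ at fixed $c_0$. Reference [1] obtained a first-order current, but its expressions for $\mathbf J_x$ and $\mathbf J_y$ retain only the part $\gamma\hat z\times\mathbf S$ of the velocity. The part $\mathbf p/M$ cancels that contribution at first order. The same cubic law is known for equilibrium spin currents of Rashba electrons [12,13].

With the Zeeman shift, Eq. (25) gives a first-order current that approaches the upper bound $\gamma$ for $\lambda\gg\hbar\omega$. As in Ref. [1], these are equilibrium currents. We make no claim about spin transport through contacts.

## VI. Experimental schemes

Consider $^{23}$Na in the trap of Ref. [1], with $\omega=2\pi\times42$ Hz. At the value $\kappa=0.04$ used there, case (b) holds for $c_0\le3.3\times10^4$, that is, for Thomas-Fermi radii up to $14a_{\rm h}$. By Eq. (26), counting the $m=\pm1$ atoms after Stern-Gerlach separation measures $\mathcal J$ directly.

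Case (a) requires $\lambda\ge9\kappa^2\hbar\omega$. The quadratic Zeeman shift of $^{23}$Na is positive, about $2\pi\hbar\times277$ Hz per G$^2$. The linear shift must be cancelled, for example by the rapidly oscillating field proposed in Ref. [1].

At $\kappa=3$ the threshold is $\lambda=2\pi\hbar\times3.4$ kHz, corresponding to an rms field of about 3.5 G. Equation (25) then guarantees $\mathcal J\ge0.96\gamma$ and $M\mathcal L\ge0.1\hbar$ per atom, for any atom number. The $m=\pm1$ fraction is below $0.4\%$ at these parameters, so imaging the two vortices requires a large condensate.

## VII. Conclusion

We have proved that the circular pure spin current is the unique, nonlinearly stable mean-field ground state at every Rashba strength and for all $c_0,c_2\ge0$, provided that $\lambda\ge9M\gamma^2$ and the trap is radial with $\nabla^2V\ge0$. In a harmonic trap with $\lambda\gg\hbar\omega$, its current approaches the maximum possible in a ground state. Without the Zeeman shift, the same state is the unique ground state for $\Lambda\le1/6$, and it ceases to be a ground state in the Thomas-Fermi limit when $\Lambda$ is large.

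The optimal constant in the Zeeman threshold lies between 2 and 9. We have not determined it, and we have not treated anisotropic traps or corrections to mean-field theory.
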